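\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\bPhi}{\boldsymbol\Phi}
\newenvironment{pf}[1]{\par\medskip\noindent{\em #1.}\ }{\hfill$\square$\par\medskip}

\title{\bf Sharp existence conditions for first order quasivariational inequalities with gradient constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the evolution quasivariational inequality associated with $\partial_tu-\nabla\cdot\bPhi(u)=f(u)$ and the constraint $|\nabla u|\le G(u)$. Rodrigues and Santos solved it for continuous positive thresholds $G(x,u)$ when $\bPhi\in W^{2,\infty}$ and $f\in W^{1,\infty}$. We show that it is enough to bound $\nabla\cdot\bPhi(u)+f(u)$ as a measure. For compactly supported fluxes $\bPhi(x)$ in dimension at least two, this condition is also necessary for solvability with all such thresholds. For general Carath\'eodory data and time dependent thresholds, we obtain a solution after a change of time that resolves its jumps, and we give a criterion under which no such change is needed. For Lipschitz thresholds the time derivative is as integrable as the data, whereas for log-Lipschitz thresholds it need not be a function.
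\end{abstract}

\section{Introduction}

A scalar balance law
\begin{equation}\label{law}
\partial_tu-\nabla\cdot\bPhi(u)=f(u)
\end{equation}
in a bounded open set $\Omega\subset\R^N$, with $\bPhi=\bPhi(x,t,u)$ and $f=f(x,t,u)$, changes its nature when the unknown is subject to a constraint
\begin{equation}\label{con}
|\nabla u|\le G(u).
\end{equation}
The equation is then imposed only where the inequality is strict, and one looks for solutions that are Lipschitz in space and vanish on $\partial\Omega$. Constraints of this kind occur in Prigozhin's models of sandpiles and of type-II superconductors \cite{P1,P2}. They lead to the quasivariational inequality
\begin{equation}\label{qvi}
\int_\Omega\partial_tu\,(v-u)+\int_\Omega\bPhi(u)\cdot\nabla(v-u)\ge\int_\Omega f(u)(v-u),
\end{equation}
where $v$ is any function vanishing on $\partial\Omega$ with $|\nabla v|\le G(u)$.

The basic existence theorem for (\ref{qvi}) is due to Rodrigues and Santos \cite[Theorem 2.1]{RS12}; see \cite{RS00} for the parabolic problem and \cite{RS19} for a survey. Their threshold $G\in C(\R;L^\infty(\Omega))$ is independent of time and bounded away from zero. They assume that $\bPhi\in W^{2,\infty}$ and $f\in W^{1,\infty}$ in all the variables, locally in $u$, together with a growth condition. They obtain a continuous solution with $\partial_tu\in L^\infty(0,T;M(\Omega))$, where $M(\Omega)$ is the space of bounded measures. The smoothness of the data is used to differentiate a penalized equation in time.

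Less regular data have been treated for more special thresholds. When $G$ does not depend on $u$, linear operators with $L^2$ coefficients are covered by \cite{RS15}. For $\bPhi=0$, Barrett and Prigozhin studied a superconductivity model in which a change of unknown removes $u$ from the threshold \cite{BP10}. They also constructed weak solutions, for nonnegative sources in $L^2$, for a particular Lipschitz threshold arising from sandpiles \cite{BP13}. Solutions that are monotone in time were obtained by time discretization in \cite{HRS}. Miranda, Rodrigues and Santos \cite{MRS} obtained weak solutions when $G$ is a compact nonlocal operator, an assumption that is not satisfied by pointwise thresholds such as those in (\ref{con}).

Here we ask how much of the hypotheses of \cite{RS12} is really needed. We first show that existence only requires a bound on $\nabla\cdot\bPhi(u)+f(u)$ in $M(\Omega)$, integrable in time. No derivative of $f$, no time derivative of $\bPhi$ and no regularity of $\partial\Omega$ are used. The threshold may increase with time and may contain a vanishing factor.

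Since (\ref{qvi}) makes sense for any integrable flux, one would expect a theorem of Peano type, valid for all Carath\'eodory data. We prove that this is false. If $N\ge2$, a compactly supported flux $\bPhi(x)$ admits continuous solutions for all continuous positive thresholds and all admissible initial data {\em if and only if} its divergence is a measure. The Peano theorem does hold, even for time dependent thresholds, if solutions may jump and each jump is resolved by the inequality itself. For thresholds that we call stable, no jumps are needed. Finally, we show that the time derivative can be taken bounded when the data are as in \cite{RS12} and $G$ is Lipschitz in $u$. In contrast, $M(\Omega)$ cannot be replaced by $L^1(\Omega)$ in their theorem.

We use an implicit version of Moreau's catching-up scheme \cite{Mo}, of the type introduced for state dependent sweeping processes in \cite{KM}. The estimates come from truncated differences, similar to the test functions used in \cite{RS12} for uniqueness in the variational case. The point is that they remain admissible in the quasivariational case whenever the comparison function satisfies the constraint strictly. For the main theorem we create this strictness by enlarging the threshold slightly at each time step.

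Section 2 contains the statements. The discrete estimates are proved in Section 3 and the existence theorems in Section 4. Section 5 shows the necessity of the measure condition, and Section 6 gives the counterexamples concerning the threshold.

\section{Assumptions and main results}

Let $\Omega\subset\R^N$ be any bounded open set and $Q=\Omega\times(0,T)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $(\cdot,\cdot)$ for the product of $L^2(\Omega)$, and $T_\zeta(r)=\max\{-\zeta,\min\{r,\zeta\}\}$. The space $M(\Omega)$ is the dual of $C_0(\bar\Omega)$, the continuous functions vanishing on $\partial\Omega$. Measurability of $M(\Omega)$-valued maps is meant in the weak-$*$ sense. A {\em modulus} is a continuous nondecreasing function on $[0,\infty)$ that vanishes exactly at $0$. We often omit the variable $x$.

Let $X$ be the space of Lipschitz functions on $\R^N$ that vanish outside $\Omega$. For a Lipschitz domain this is the space $W^{1,\infty}_0(\Omega)$ of \cite{RS12}. For $0\le\varphi\in L^\infty(\Omega)$, the set
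\[
\K_\varphi=\{v\in X:\ |\nabla v|\le\varphi\ \text{ a.e. in }\Omega\}
\]
is convex and compact in $C_0(\bar\Omega)$. Hence the $L^1$, $L^2$ and $L^\infty$ distances are uniformly equivalent on it, and convergence in $\K_\varphi$ implies weak-$*$ convergence of the gradients.

The threshold $G=G(x,t,u)\ge0$ is assumed to be bounded and measurable in $x$. For some modulus $\omega$, we require
\begin{equation}\label{G}
G(x,t,u)\le e^{\omega(|t-t'|)+\omega(|u-u'|)}\,G(x,t',u')
\end{equation}
for a.e. $x$, all $t,t'\in[0,T]$ and all $u,u'\in\R$. We fix $\Lambda>\sup G$ and $R=\Lambda\operatorname{diam}\Omega$. The elements of $\K_\Lambda$ are bounded by $R$, so replacing $G$ by $G(x,t,T_Ru)$ does not change the problem. With this convention, (\ref{G}) holds for every bounded $G\in C([0,T]\times\R;L^\infty(\Omega))$ with $G\ge\lambda>0$. It is preserved when $G$ is multiplied by any nonnegative function in $L^\infty(\Omega)$.

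We assume that $\bPhi$ and $f$ are measurable in $(x,t)$ and continuous in $u$, and that
\begin{equation}\label{data}
m(t)=\int_\Omega\sup_{|u|\le R}\big(|\bPhi|+|f|\big)(x,t,u)\,dx\ \in L^1(0,T),\qquad u_0\in\K_{G(0,u_0)}.
\end{equation}
For $w\in\K_\Lambda$, the distribution $F(t,w)=\nabla\cdot[\bPhi(t,w)]+f(t,w)$ acts on $\psi\in X$ by
\[
\langle F(t,w),\psi\rangle=\int_\Omega f(t,w)\,\psi-\int_\Omega\bPhi(t,w)\cdot\nabla\psi .
\]
This quantity is bounded by $m(t)(\|\psi\|_\infty+\|\nabla\psi\|_\infty)$. For a.e. $t$ it is continuous in $(w,\psi)\in\K_\Lambda\times\K_{2\Lambda}$. Each $\psi\in X$ is a uniform limit of functions in $C_c^\infty(\Omega)$ with bounded gradients, so when $F(t,w)$ is a bounded measure the bracket is the integral of $\psi$ against it.

Consider $u\in C(\bar Q)$ with $u(0)=u_0$ and $u(t)\in\K_{G(t,u(t))}$ for all $t$. We call $u$ a {\em strong solution} if $\partial_tu\in L^1(0,T;M(\Omega))$ and, for a.e. $t$,
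\begin{equation}\label{S}
\langle\partial_tu(t),v-u(t)\rangle\ge\langle F(t,u(t)),v-u(t)\rangle\qquad\forall v\in\K_{G(t,u(t))}.
\end{equation}
This is (\ref{qvi}), understood as in \cite{RS12}. We call $u$ simply a {\em solution} if
\begin{equation}\label{W}
\tfrac12\|u(b)-v(b)\|_2^2-\tfrac12\|u(a)-v(a)\|_2^2+\int_a^b(\partial_tv,u-v)\,dt\le\int_a^b\langle F(t,u),u-v\rangle\,dt
\end{equation}
for all $0\le a<b\le T$ and all $v\in W^{1,1}(a,b;L^2(\Omega))$ with $v(t)\in\K_{G(t,u(t))}$ on $[a,b]$. This is the usual weak formulation (cf. \cite{MRS}), required on every subinterval. The two notions agree when $\partial_tu\in L^1(0,T;M(\Omega))$, by Lemma \ref{equiv}.

\begin{thm}\label{main}
Assume (\ref{G}) and (\ref{data}), with $G$ independent of $t$ or nondecreasing in $t$. Suppose that, for some $\mu\in L^1(0,T)$,
\begin{equation}\label{M}
\|F(t,w)\|_{M(\Omega)}\le\mu(t)\qquad\text{for a.e. $t$ and all }w\in\K_\Lambda .
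\end{equation}
Then there is a strong solution with $\|\partial_tu(t)\|_{M(\Omega)}\le\mu(t)$ for a.e. $t$.
\end{thm}

Condition (\ref{M}) asks nothing of $f$ beyond (\ref{data}). It holds if $\bPhi$ is Lipschitz in $(x,u)$ with a constant integrable in $t$. One may add to $\bPhi$ any integrable field with divergence in $L^1(0,T;M(\Omega))$, so point sources are included. The next result shows that the condition is sharp.

\begin{thm}\label{nec}
Let $N\ge2$ and $f=0$, and let $\bPhi=\bPhi(x)\in L^1(\Omega)^N$ have compact support in $\Omega$. Consider all thresholds $G\in C(\bar\Omega\times\R)$ lying between two positive constants, and all $u_0\in\K_{G(u_0)}$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\nabla\cdot\bPhi\in M(\Omega)$;
\item[(ii)] for every such pair $(G,u_0)$ there is a strong solution on $[0,T]$;
\item[(iii)] for every such pair $(G,u_0)$ there is a solution on some interval $[0,\tau]$, $\tau>0$.
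\end{enumerate}
\end{thm}

In particular, existence can fail for a flux that is H\"older continuous with every exponent less than one.

Unbounded thresholds are handled by a growth condition. The following corollary contains \cite[Theorem 2.1]{RS12}. In it, $\nabla_x\cdot\bPhi$ denotes the divergence at fixed $u$.

\begin{cor}\label{cor}
Let $G\in C(\R;L^\infty(\Omega))$ with $G\ge\lambda>0$, and let $u_0\in\K_{G(u_0)}$. Let $f\in C(\R;L^\infty(Q))$ and $\bPhi\in L^\infty\big(0,T;W^{1,\infty}(\Omega\times(-A,A))\big)^N$ for every $A>0$. Suppose that, for some $c_1,c_2>0$,
\[
\operatorname{sgn}(u)\,(\nabla_x\cdot\bPhi+f)(x,t,u)\le c_1|u|+c_2\qquad\text{a.e. in }Q\times\R .
\]
Then there is a strong solution with $\nabla u\in L^\infty(Q)^N$ and $\partial_tu\in L^\infty(0,T;M(\Omega))$. If $G:\R\to L^\infty(\Omega)$ is locally Lipschitz, there is one that is Lipschitz on $\bar Q$.
\end{cor}

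We now drop both (\ref{M}) and the monotonicity in time. A {\em parametrized solution} is a pair $(\theta,U)$, where $\theta:[0,T]\to[0,T]$ is Lipschitz, nondecreasing and onto, and $U$ is a solution for the data
\[
G(x,\theta(s),u),\qquad\theta'(s)\,\bPhi(x,\theta(s),u),\qquad\theta'(s)\,f(x,\theta(s),u),\qquad u_0 .
\]
On an interval where $\theta$ is constant, $U$ evolves with frozen time and no forcing. This describes a jump of $u=U\circ\theta^{-1}$. Except at countably many times, $u$ is well defined and continuous. This way of describing jumps is borrowed from the theory of rate independent systems \cite{EM}.

For $\eps\ge0$ let
\[
\A_\eps(t)=\{w\in X:\ |\nabla w|\le e^{-\eps}G(t,w)\ \text{ a.e. in }\Omega\}.
\]
We say that $G$ is {\em stable} if, for every $t$, the set $\bigcup_{\eps>0}\A_\eps(t)$ is uniformly dense in $\A_0(t)$.

\begin{thm}\label{peano}
Under the sole assumptions (\ref{G}) and (\ref{data}) there is a parametrized solution. If $G$ is stable, there is a solution.
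\end{thm}

\begin{prop}\label{stable}
Let $G$ satisfy (\ref{G}).
\begin{enumerate}
\item[(a)] Suppose that $G(x,t,u)\le e^{\omega_0(|u-u'|)}G(x,t,u')$ whenever $u'$ lies between $0$ and $u$, where $\omega_0$ is a modulus with $\int_0^1dr/\omega_0(r)=\infty$. Then $G$ is stable.
\item[(b)] If $G=g(x,t)\,b(t,u)$ with $b$ continuous and positive, then $G$ is stable.
\item[(c)] If $G=G(x,u)$, then $\kappa G$ is stable for all but countably many $\kappa>0$.
\end{enumerate}
\end{prop}

\begin{rem}\rm
Let $G=G(x,u)$ satisfy (\ref{G}). The problem with threshold $a(t)G$ has a solution for all continuous $a>0$ and all data as in (\ref{data}) if and only if $\kappa G$ is stable for every $\kappa>0$. Sufficiency follows from Theorem \ref{peano}. For necessity take $a(t)=\kappa e^{-t}$: as $t\to0$, a solution approximates $u_0$ by functions that satisfy the constraint $\kappa G$ strictly.
\end{rem}

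\begin{thm}\label{lip}
Assume (\ref{data}), and (\ref{G}) with $\omega(r)=Lr$. Let $1<p\le\infty$ and $\mu\in L^1(0,T)$, and suppose that $\|F(t,w)\|_p\le\mu(t)$ for a.e. $t$ and all $w\in\K_\Lambda$. Then there is a strong solution with
\[
\|\partial_tu(t)\|_p\le2e^{2(L+1)R}\big(\mu(t)+L|\Omega|^{1/p}\big)\qquad\text{for a.e. }t.
\]
\end{thm}

For example, the regularized sandpile inequality of \cite{BP13} with a source in $L^2(Q)$ has a solution with $\partial_tu\in L^2(Q)$. Our last theorem shows that the hypotheses on the threshold cannot simply be removed.

\begin{thm}\label{counter}
There are examples of each of the following kinds, with $\bPhi=0$, smooth $f=f(x)$, smooth admissible $u_0$ and bounded $G$.
\begin{enumerate}
\item[(i)] $G=e^{-t}G_0(x,u)$, with $G_0$ continuous and bounded away from zero, and there is no solution. One can make $G_0$ satisfy (\ref{G}) with any prescribed bounded concave modulus $\omega_0$ such that $\int_0^1dr/\omega_0(r)<\infty$.
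\item[(ii)] $\Omega$ is a disc, $G=G(x,u)\ge0$ is continuous and Lipschitz in $u$, and there is no parametrized solution.
\item[(iii)] $\Omega$ is a disc, $G=G(x,u)\in[\frac12,2]$ is measurable in $x$ and continuous in $u$, and there is no parametrized solution.
\item[(iv)] $\Omega=(0,1)$, $G=G(x,u)\in[\frac12,\frac32]$ is continuous and log-Lipschitz in $u$, and no solution has $\partial_tu\in L^1(Q)$.
\end{enumerate}
\end{thm}

We do not study uniqueness. We also leave open whether stability of a single time independent threshold is necessary for solvability with all Carath\'eodory data.

\section{The {\em a priori} estimates for the discrete problem}

Let $h=T/n$ and $t_k=kh$. We choose thresholds $G^k=G^k(x,u)$ that satisfy (\ref{G}) and $G(t_k,\cdot)\le G^k\le\Lambda$. Starting from $u_0$, we seek $u_k\in\K_{G^k(u_k)}$, for $1\le k\le n$, such that
\begin{equation}\label{D}
(u_k-u_{k-1},u_k-v)\le\langle F_k,u_k-v\rangle\quad\forall v\in\K_{G^k(u_k)},\qquad F_k=\int_{t_{k-1}}^{t_k}F(t,u_{k-1})\,dt .
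\end{equation}

\begin{lem}
Problem (\ref{D}) has a solution.
\end{lem}

\begin{pf}{Proof}
The functional $J(v)=\frac12\|v-u_{k-1}\|_2^2-\langle F_k,v\rangle$ is strictly convex and continuous on $\K_\Lambda$. For $w\in\K_\Lambda$, let $P(w)$ be its minimizer on $\K_{G^k(w)}$.

Suppose that $w_i\to w$ and $P(w_i)\to z$. By (\ref{G}), $z\in\K_{G^k(w)}$. If $v\in\K_{G^k(w)}$, then $e^{-\omega(\|w_i-w\|_\infty)}v\in\K_{G^k(w_i)}$, and so $J(z)\le J(v)$. Thus $z=P(w)$, and $P$ is a continuous map of the compact convex set $\K_\Lambda$ into itself. A fixed point, given by Schauder's theorem, solves (\ref{D}).
\end{pf}

\begin{lem}\label{test}
Let $z$ be Lipschitz on $\R^N$, with $|\nabla z|\le e^{-\eps}G^k(z)$ a.e. in $\Omega$. Let $\zeta>0$ satisfy $\omega(\zeta)\le\eps$. Then
\[
(u_k-u_{k-1},\psi)\le\langle F_k,\psi\rangle
\]
holds for $\psi=T_\zeta(u_k-z)$ if $z\in X$, and for $\psi=T_\zeta\big((u_k-z)^+\big)$ if $z\ge0$ outside $\Omega$.
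\end{lem}

\begin{pf}{Proof}
In both cases $v=u_k-\psi$ belongs to $X$. At almost every point, either $\nabla v=\nabla u_k$, or else $\nabla v=\nabla z$ and $|u_k-z|<\zeta$. At points of the second kind,
\[
|\nabla v|\le e^{-\eps}G^k(z)\le e^{\omega(\zeta)-\eps}G^k(u_k)\le G^k(u_k).
\]
Hence $v$ is admissible in (\ref{D}).
\end{pf}

The stability criteria supply functions $z$ to which this lemma applies.

\begin{pf}{Proof of Proposition \ref{stable}}
(a) Let $w\in\A_0(t)$. Define an odd function $y$ on $[-R,R]$ by
\[
\int_0^{y(r)}\frac{d\rho}{\omega_0(\rho)+\eps}=r,\qquad 0\le r\le R.
\]
Since $\int_0^1dr/\omega_0=\infty$, this is possible for small $\eps$, and $y\to0$ uniformly as $\eps\to0$. For small $\eps$ we then have $y'=\omega_0(|y|)+\eps\in(0,1]$. So $z=w-y(w)\in X$ lies between $0$ and $w$, and
\[
|\nabla z|=(1-y'(w))|\nabla w|\le e^{-y'(w)+\omega_0(|y(w)|)}G(t,z)=e^{-\eps}G(t,z).
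\]
Thus $z\in\A_\eps(t)$, and $z\to w$.

(b) We use the change of unknown of \cite{BP10}. Let $B(u)=\int_0^udr/b(t,r)$. For $w\in\A_0(t)$, the function $B^{-1}(e^{-\eps}B(w))$ belongs to $\A_\eps(t)$ and tends to $w$.

(c) The closed sets $\A^\kappa=\{w\in X:|\nabla w|\le\kappa G(w)\}$ increase with $\kappa$. Let $(w_i)$ be dense in $C_0(\bar\Omega)$. For $\kappa$ outside a countable set, all the monotone functions $\kappa\mapsto\operatorname{dist}(w_i,\A^\kappa)$ are continuous. For such $\kappa$, the set $\A^\kappa$ and the closure of $\bigcup_{\kappa'<\kappa}\A^{\kappa'}$ have the same distance function. Hence they coincide.
\end{pf}

Set $g=e^{-\omega(T)-\omega(R)}G(\cdot,0,0)$, so that $g\le G(t,u)\le Cg$ for $|u|\le R$. We introduce the seminorm $|w|_*=\sup_{v\in\K_g}(w,v)$.

\begin{prop}\label{est}
Let $(u_k)$ solve (\ref{D}).
\begin{enumerate}
\item Under the assumptions of Theorem \ref{main}, take $G^k=e^{k/n^2}G(t_k,\cdot)$, with $n$ so large that $G^k\le\Lambda$. Then
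\[
\|u_k-u_{k-1}\|_1\le\int_{t_{k-1}}^{t_k}\mu .
\]
\item Let $G$ be stable and $G^k=G(t_k,\cdot)$. For each $\eta>0$ there is $\tau>0$, independent of $n$, such that $\|u_k-u_l\|_\infty\le\eta$ whenever $|t_k-t_l|\le\tau$.
\item Under the assumptions of Theorem \ref{lip}, take $G^k=G(t_k,\cdot)$. For large $n$,
\[
\|u_k-u_{k-1}\|_p\le2e^{2(L+1)R}\int_{t_{k-1}}^{t_k}\big(\mu+L|\Omega|^{1/p}\big).
\]
\item In all cases,
\[
\sum_{k=1}^n|u_k-u_{k-1}|_*\le\tfrac12\|u_0\|_2^2+2(R+\Lambda)\int_0^Tm .
\]
\end{enumerate}
\end{prop}

\begin{pf}{Proof of Proposition \ref{est}--1}
Since $G$ is nondecreasing in time,
\[
|\nabla u_{k-1}|\le G^{k-1}(u_{k-1})\le e^{-1/n^2}G^k(u_{k-1}).
\]
So Lemma \ref{test} applies with $z=u_{k-1}$ and all small $\zeta$. By (\ref{M}) it gives
\[
\big(u_k-u_{k-1},T_\zeta(u_k-u_{k-1})\big)\le\zeta\int_{t_{k-1}}^{t_k}\mu .
\]
Divide by $\zeta$ and let $\zeta\to0$.
\end{pf}

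\begin{pf}{Proof of Proposition \ref{est}--2}
Fix $\delta>0$. There is $\eps>0$ such that, for every $t$, each element of $\A_0(t)$ is within uniform distance $\delta$ of an element of $\A_\eps(t)$. Otherwise we could find $r_j\to t$ and $w_j\in\A_0(r_j)$, with $w_j\to w$, at distance at least $\delta$ from $\A_{1/j}(r_j)$. By (\ref{G}), $w\in\A_0(t)$. Stability gives $\eps'>0$ and $z\in\A_{\eps'}(t)$ with $\|z-w\|_\infty<\delta/2$. But then $z\in\A_{1/j}(r_j)$ for large $j$, a contradiction.

Choose $\zeta\in(0,\delta]$ with $\omega(\zeta)\le\eps/2$. Let $l<k$ satisfy $\omega(t_k-t_l)\le\eps/2$, and take $z\in\A_\eps(t_l)$ with $\|z-u_l\|_\infty\le\delta$. Then $z\in\A_{\eps/2}(t_i)$ for $l<i\le k$. The function $S(r)=\zeta^{-1}\int_0^rT_\zeta$ is convex, and $|r|-\zeta\le S(r)\le|r|$. By convexity and Lemma \ref{test},
\[
\int_\Omega S(u_i-z)-\int_\Omega S(u_{i-1}-z)\le\frac1\zeta\big(u_i-u_{i-1},T_\zeta(u_i-z)\big)\le\Big(1+\frac{2\Lambda}\zeta\Big)\int_{t_{i-1}}^{t_i}m .
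\]
Summing over $i$, we obtain
\[
\|u_k-u_l\|_1\le3\delta|\Omega|+\Big(1+\frac{2\Lambda}\zeta\Big)\int_{t_l}^{t_k}m .
\]
Choosing first $\delta$ and then $\tau$ makes the right-hand side as small as we wish. The claim follows from the equivalence of the distances on $\K_\Lambda$.
\end{pf}

\begin{pf}{Proof of Proposition \ref{est}--3}
We use a weighted form of the level set argument for completely accretive operators \cite{BC}. Put
\[
K=L+1,\quad w=u_{k-1},\quad d=u_k-w,\quad y=de^{Kw},\quad r_0=Lhe^{KR},\quad r_1=e^{-KR}/K.
\]
For $r_0<r\le r_1$, let $\rho=re^{-Kw}$ and $z=w+\rho$. Then $z>0$ outside $\Omega$, $K\rho\le1$, and
\[
|\nabla z|=(1-K\rho)|\nabla w|\le e^{-K\rho}G(t_{k-1},w)\le e^{-\rho+Lh}G(t_k,z).
\]
Here $\rho-Lh\ge re^{-KR}-Lh>0$, and $\{u_k>z\}=\{y>r\}$. We apply the second case of Lemma \ref{test}, divide by $\zeta$ and let $\zeta\to0$. This gives
\begin{equation}\label{level}
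\int_{\{y>r\}}d\le\int_{\{y>r\}}F_k .
\end{equation}
The threshold is stable by Proposition \ref{stable}(a). By part 2, for large $n$ we have $y\le r_1$ for every $k$. Hence (\ref{level}) holds for all $r>r_0$.

Let $p<\infty$ and $\xi=(y-r_0)^+$. Multiplying (\ref{level}) by $(p-1)(r-r_0)^{p-2}$ and integrating in $r$, we find
\[
e^{-KR}\int_\Omega\xi^p\le\int_\Omega d\,\xi^{p-1}\le\int_\Omega F_k\,\xi^{p-1}.
\]
So $\|\xi\|_p\le e^{KR}\|F_k\|_p$. Since $d^+\le e^{KR}(\xi+r_0)$,
\[
\|d^+\|_p\le e^{2KR}\big(\|F_k\|_p+Lh|\Omega|^{1/p}\big),\qquad\text{where }\ \|F_k\|_p\le\int_{t_{k-1}}^{t_k}\mu .
\]
The case $p=\infty$ follows by letting $p\to\infty$. The same argument applied to $(-u_k)$ bounds $d^-$.
\end{pf}

\begin{pf}{Proof of Proposition \ref{est}--4}
This is the analogue of the variation bound for sweeping processes with nonempty interior \cite{MM}. For $v\in\K_g$, the function $-v$ is admissible in (\ref{D}). Hence
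\[
(u_k-u_{k-1},v)\le\tfrac12\|u_{k-1}\|_2^2-\tfrac12\|u_k\|_2^2+2(R+\Lambda)\int_{t_{k-1}}^{t_k}m .
\]
Take the supremum over $v$ and sum over $k$.
\end{pf}

\section{Existence of solutions by letting $h\to0$}

One passage to the limit serves for all the existence theorems.

\begin{lem}\label{limit}
Consider a sequence, indexed by $j$, of solutions of (\ref{D}) with $n=n_j\to\infty$ and $G^k\le e^{\eps_j}G(t_k,\cdot)$, where $\eps_j\to0$. For each $j$ choose nodes $0=s_0<\dots<s_n=T$, with mesh tending to zero. Let $\theta_j$ and $U_j$ be the piecewise affine functions with $\theta_j(s_k)=t_k$ and $U_j(s_k)=u_k$. If $\theta_j\to\theta$ and $U_j\to U$ uniformly, and $\theta$ is Lipschitz, then $(\theta,U)$ is a parametrized solution.
\end{lem}

\begin{pf}{Proof}
Clearly $\theta$ is nondecreasing and onto, and $U(0)=u_0$. By (\ref{G}), $U(s)$ belongs to $\K(s):=\K_{G(\theta(s),U(s))}$ for every $s$.

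Let $v\in W^{1,1}(a,b;L^2(\Omega))$ with $v(s)\in\K(s)$, and fix $\sigma\in(0,1)$. Having values in $\K_\Lambda$, the map $v$ is continuous for the uniform norm. For large $j$, (\ref{G}) gives $\sigma v(s_k)\in\K_{G^k(u_k)}$ at all nodes $s_k\in[a,b]$. Put $d_k=u_k-\sigma v(s_k)$. For consecutive nodes in $[a,b]$, (\ref{D}) yields
\[
\tfrac12\|d_k\|_2^2-\tfrac12\|d_{k-1}\|_2^2+\sigma\big(v(s_k)-v(s_{k-1}),d_k\big)\le(u_k-u_{k-1},d_k)\le\langle F_k,d_k\rangle .
\]
We sum over these nodes and write $d=U-\sigma v$. By uniform convergence, the sum on the left tends to
\[
\tfrac12\|d(b)\|_2^2-\tfrac12\|d(a)\|_2^2+\sigma\int_a^b(\partial_sv,d)\,ds .
\]

Define $k(t)$ by $t\in(t_{k(t)-1},t_{k(t)}]$. The sum on the right is the integral of $\langle F(t,u_{k(t)-1}),d_{k(t)}\rangle$ over an interval whose endpoints tend to $\theta(a)$ and $\theta(b)$. For all but countably many $t$, the set $\theta^{-1}(t)$ is a single point $s(t)$. For such $t$ we have $s_{k(t)}\to s(t)$, because $\theta_j(s_{k(t)})\to t$. The integrand is bounded by $2(R+\Lambda)m(t)$. By the continuity of the bracket and dominated convergence, the sum tends to
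\[
\int_{\theta(a)}^{\theta(b)}\big\langle F(t,U(s(t))),d(s(t))\big\rangle\,dt=\int_a^b\theta'(s)\big\langle F(\theta(s),U(s)),d(s)\big\rangle\,ds .
\]
It remains to let $\sigma\to1$.
\end{pf}

\begin{lem}\label{equiv}
Assume (\ref{G}) and (\ref{data}). A function with $\partial_tu\in L^1(0,T;M(\Omega))$ is a solution if and only if it is a strong solution.
\end{lem}

\begin{pf}{Proof}
Since $C_0(\bar\Omega)$ is separable, for a.e. $t$ the quotients $(u(t+\delta)-u(t))/\delta$ converge weakly-$*$ in $M(\Omega)$ to $\partial_tu(t)$. Let $v$ be as in (\ref{W}). The function $d=u-v$ is continuous with values in $C_0(\bar\Omega)$ and absolutely continuous for the $L^1$ distance. From the identity
\[
\|d(t+\delta)\|_2^2-\|d(t)\|_2^2=\big(d(t+\delta)-d(t),\,d(t+\delta)+d(t)\big)
\]
we see that $\frac12\|d\|_2^2$ is absolutely continuous, with derivative $\langle\partial_tu-\partial_tv,d\rangle$. So (\ref{S}) implies (\ref{W}).

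Conversely, take a time $t$ at which the quotients converge and which is a Lebesgue point of $r\mapsto(\bPhi,f)(r,u(r))\in L^1(\Omega)^{N+1}$. Let $v\in\K_{G(t,u(t))}$ and $0<\sigma<1$. For small $\delta$, the constant map $\sigma v$ is admissible in (\ref{W}) on $[t,t+\delta]$. Dividing by $\delta$, and letting first $\delta\to0$ and then $\sigma\to1$, we get (\ref{S}).
\end{pf}

\begin{pf}{Proof of Theorem \ref{main}}
Use the scheme of Proposition \ref{est}--1, with $s_k=t_k$. The interpolants take values in $\K_\Lambda$ and are equicontinuous, so a subsequence converges uniformly. By Lemma \ref{limit} its limit $u$ is a solution, and
\[
\|u(t)-u(s)\|_1\le\int_s^t\mu\qquad(s<t).
\]
Differentiating $(u(t),\psi)$ for $\psi$ in a countable dense subset of $C_0(\bar\Omega)$ gives $\partial_tu(t)\in M(\Omega)$, with norm at most $\mu(t)$, for a.e. $t$. By Lemma \ref{equiv}, $u$ is a strong solution.
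\end{pf}

\begin{pf}{Proof of Theorem \ref{lip}}
Repeat the preceding proof with Proposition \ref{est}--3. The limit satisfies
\[
\|u(t)-u(s)\|_p\le2e^{2(L+1)R}\int_s^t\big(\mu+L|\Omega|^{1/p}\big),
\]
which gives the stated bound.
\end{pf}

\begin{pf}{Proof of Theorem \ref{peano}}
If $G$ is stable, Proposition \ref{est}--2 gives equicontinuity. Lemma \ref{limit}, with $s_k=t_k$, then gives a solution.

In the general case, set
\[
G_j(x,t,u)=e^{\omega(1/j)}\,j\int_0^{1/j}G(x,t,u+r)\,dr .
\]
This threshold satisfies (\ref{G}), and $G\le G_j\le e^{2\omega(1/j)}G$, so $\sup G_j<\Lambda$ for large $j$. Also $|\partial_uG_j|\le C_jG_j$, so $G_j$ is stable by Proposition \ref{stable}(a). By Proposition \ref{est}--2 we can choose $n_j\ge j$ so that the scheme with $G^k=G_j(t_k,\cdot)$ has all its increments bounded by $1/j$ in $L^\infty(\Omega)$. Define the nodes by
\[
s_k-s_{k-1}=\frac T{\ell_j}\big(h+|u_k-u_{k-1}|_*\big),\qquad\ell_j=T+\sum_k|u_k-u_{k-1}|_* .
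\]
Their mesh tends to zero, and $\ell_j$ is bounded by Proposition \ref{est}--4. So the $\theta_j$ are uniformly Lipschitz, and the $U_j$ are uniformly Lipschitz for $|\cdot|_*$.

All values of $U_j$ lie in $\K_{Cg}$, with $C$ independent of $j$. For $w,w'\in\K_{Cg}$ we have $(w-w')/(2C)\in\K_g$, and hence
\[
\|w-w'\|_2^2\le2C\,|w-w'|_* .
\]
The $U_j$ are therefore equicontinuous, and Lemma \ref{limit} applies to a subsequence.
\end{pf}

\begin{pf}{Proof of Corollary \ref{cor}}
Let $\beta'=c_1\beta+c_2+1$ with $\beta(0)=\|u_0\|_\infty+1$, and let $A=\beta(T)+1$. Replace $G$ by $G(x,T_Au)$. Then (\ref{G}) and (\ref{data}) hold, and $F(t,w)$ is bounded in $L^\infty(\Omega)$, uniformly in $t$ and $w\in\K_\Lambda$. Theorem \ref{main}, or Theorem \ref{lip} with $p=\infty$ in the Lipschitz case, gives a strong solution $u$ with the stated regularity. It suffices to show that $|u|\le\beta$.

The field $x\mapsto\int_\beta^{\max\{u,\beta\}}\bPhi(x,t,r)\,dr$ has compact support in $\Omega$. Integrating its divergence, after mollifying $\bPhi$ if necessary, we get
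\[
-\int_\Omega\bPhi(t,u)\cdot\nabla(u-\beta)^+=\int_{\{u>\beta\}}\int_\beta^u(\nabla_x\cdot\bPhi)(x,t,r)\,dr\,dx .
\]
Take $v=\min\{u,\beta\}$ in (\ref{S}). Computing the time derivative as in Lemma \ref{equiv}, we obtain
\[
\frac12\frac d{dt}\|(u-\beta)^+\|_2^2\le\int_{\{u>\beta\}}\int_\beta^u\big[c_1(r-\beta)+f(x,t,u)-f(x,t,r)-1\big]\,dr\,dx .
\]
By the uniform continuity of $f$ in $u\in[-A,A]$, there is $\delta\in(0,1)$ such that the integrand is nonpositive as long as $u\le\beta+\delta$. On any initial interval where this bound holds, we therefore have $u\le\beta$. By continuity, $u\le\beta$ on $[0,T]$. The bound $u\ge-\beta$ is proved in the same way.
\end{pf}

\section{The necessity of the measure condition}

Fix a bounded concave modulus $\omega_0$ with $\int_0^1dr/\omega_0<\infty$, for instance $\min\{\sqrt r,1\}$. Let $B_1,B_2,B_3$ be concentric open balls of radii $\rho,2\rho,3\rho$, with $\bar B_3\subset\Omega$. Fix $z_*\in C_c^\infty(\Omega)$ equal to $x_1$ on $B_3$. Let $Y$ be the closure of $C_c^\infty(B_3)$ in $C^1(\R^N)$, and let
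\[
\B=\{\xi\in Y:\ \|\nabla\xi\|_\infty\le\tfrac12\}.
\]
For $\xi\in\B$ define
\[
u_\xi=z_*+\xi,\qquad G_\xi(x,u)=\max\{|\nabla u_\xi(x)|,\tfrac12\}\;e^{-\omega_0(|u-u_\xi(x)|)} .
\]
The threshold $G_\xi$ is continuous and lies between two positive constants. It satisfies (\ref{G}) with modulus $\omega_0$, because $\omega_0$ is subadditive. Moreover $u_\xi\in\K_{G_\xi(u_\xi)}$, and $\frac12\le|\nabla u_\xi|\le\frac32$ on $B_3$.

These thresholds hold the solution fixed on $B_2$ for a positive time, as the next lemma shows.

\begin{lem}\label{pin}
There is $\eta>0$ such that every $w\in\K_{G_\xi(w)}$ with $\|w-u_\xi\|_\infty\le\eta$ coincides with $u_\xi$ on $B_2$.
\end{lem}

\begin{pf}{Proof}
Let $x\in B_2$. By Peano's theorem there is a $C^1$ curve $\gamma:[-\rho,\rho]\to B_3$ with $\gamma(0)=x$ and $\gamma'=(\nabla u_\xi/|\nabla u_\xi|)(\gamma)$. The function $G_\xi(\cdot,w(\cdot))$ is continuous, so it bounds the local Lipschitz constant of $w$ at every point. Hence $y=(w-u_\xi)\circ\gamma$ satisfies
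\[
y'\le-|\nabla u_\xi(\gamma)|\big(1-e^{-\omega_0(|y|)}\big)\le-c\,\omega_0(|y|)\quad\text{a.e.},\qquad c=\tfrac12e^{-\sup\omega_0}.
\]
If $y(0)>0$ we separate variables on $[-\rho,0]$, and if $y(0)<0$ we do so on $[0,\rho]$. In both cases $c\rho\le\int_0^\eta dr/\omega_0(r)$, which is false for small $\eta$.
\end{pf}

\begin{pf}{Proof of Theorem \ref{nec}}
Theorem \ref{main} shows that (i) implies (ii), and Lemma \ref{equiv} that (ii) implies (iii). Assume (iii) and write $F=\nabla\cdot\bPhi$. We show that $F$ is a bounded measure on $B_1$. Finitely many such balls cover the support of $\bPhi$, so (i) will follow.

\medskip\noindent{\em Step 1. For every $\xi\in\B$ there is an integer $n\ge1$ such that}
\begin{equation}\label{one}
\langle F,\psi\rangle\le n\qquad\text{for all }\psi\in C_c^1(B_2)\text{ with }\max\,(\nabla u_\xi\cdot\nabla\psi)<1 .
\end{equation}
Let $u$ be a solution for the pair $(G_\xi,u_\xi)$. By Lemma \ref{pin}, $u=u_\xi$ on $B_2\times[0,\tau]$ for some $\tau>0$. Take $\psi\in C_c^1(B_2)$ with $\nabla u_\xi\cdot\nabla\psi\le\frac18$. For $0\le a<b\le\tau$ set $v=(1-\sigma)u(a)+\sigma\psi$.

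On $B_2$ we have $G_\xi(u(t))=|\nabla u_\xi|\ge\frac12$, and
\[
|\nabla v|^2\le|\nabla u_\xi|^2-\sigma/4+C_\psi\sigma^2\le|\nabla u_\xi|^2
\]
for a fixed small $\sigma\in(0,1)$ depending on $\psi$. Outside $B_2$,
\[
|\nabla v|\le(1-\sigma)G_\xi(u(a))\le G_\xi(u(t))\qquad(a\le t\le b),
\]
provided $b-a$ is small, uniformly in $a$. So $v$ is admissible in (\ref{W}). Since $(u(b)-u(a),\psi)=0$, the left-hand side of (\ref{W}) equals
\[
\tfrac{1-\sigma}2\|u(b)-u(a)\|_2^2+\tfrac\sigma2\big(\|u(b)\|_2^2-\|u(a)\|_2^2\big).
\]
Therefore
\[
\tfrac\sigma2\big(\|u(b)\|_2^2-\|u(a)\|_2^2\big)\le\int_a^b\langle F,u(t)-u(a)\rangle\,dt+\sigma(b-a)\langle F,u(a)-\psi\rangle .
\]
Sum over a partition of $[0,\tau]$ and let its mesh tend to zero. The sum of the integrals tends to zero, because $t\mapsto\langle F,u(t)\rangle$ is continuous. Dividing by $\sigma$ gives
\[
\tau\langle F,\psi\rangle\le\tfrac12\|u_\xi\|_2^2+\tau\|\bPhi\|_1\sup G_\xi .
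\]
Neither $\tau$ nor the right-hand side depends on $\psi$, so (\ref{one}) follows by scaling.

\medskip\noindent{\em Step 2. A uniform constant for oscillating initial data.}
Let $\B_n$ be the set of $\xi\in\B$ that satisfy (\ref{one}). It is closed, since the condition on $\psi$ is a strict inequality. By Step 1 and Baire's theorem, some $\B_n$ contains an open ball of $Y$. We may take its centre $\xi$ in $C_c^\infty(B_3)$.

The function $z=x_1+\xi$ is smooth on $\R^N$, has bounded gradient, and satisfies $\partial_{x_1}z\ge\frac12$. So each integral curve of $\nabla z$ crosses $\{x_1=0\}$ exactly once, and transversally. Let $y(x)$ be the second coordinate of the crossing point of the curve through $x$; this is where $N\ge2$ is used. Then $y$ is smooth, $\nabla y\ne0$ and $\nabla y\cdot\nabla z=0$.

For $i=1,2$ choose $\chi_i\in C_c^\infty(B_{i+1})$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $B_i$. For a fixed small $\alpha>0$,
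\[
\xi_{\delta,c}=\xi+\alpha\delta\,\chi_2\sin(y/\delta+c)\in\B_n\qquad\text{for all }0<\delta\le1,\ c\in\R .
\]
On $B_2$, the gradient of the corresponding initial datum is
\[
\boldsymbol b=\nabla z+\alpha\cos(y/\delta+c)\,\nabla y,\qquad|\boldsymbol b|\le\tfrac32 .
\]

\medskip\noindent{\em Step 3. Averaging over the phase.}
Let $\psi\in C_c^1(B_1)$ with $|\psi|\le1$. Choose $A>0$ such that $A\alpha|\nabla y|^2\ge\frac32|\nabla\psi|$ on $B_2$. Let $H$ be smooth, odd and nondecreasing, with $H(r)=r$ on $[0,1]$ and $H=2$ on $[3,\infty]$. Let $\ell(r)=\operatorname{artanh}(\sin r)$, so that $\ell'(r)=1/\cos r$, and $\ell=\pm\infty$ at the zeros of the cosine. Define
\[
\psi_{\delta,c}=\chi_1\,H\big(\psi-A\delta\,\ell(y/\delta+c)\big).
\]
Near the zeros of the cosine the second factor is locally constant. So this function is $C^1$ in $(x,c)$, and $\psi_{\delta,c}\in C_c^1(B_2)$. Away from those zeros, on $B_2$,
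\[
\boldsymbol b\cdot\nabla\big(\psi-A\delta\,\ell(y/\delta+c)\big)=\boldsymbol b\cdot\nabla\psi-A\alpha|\nabla y|^2\le0 .
\]
Hence $\boldsymbol b\cdot\nabla\psi_{\delta,c}\le3\|\nabla\chi_1\|_\infty$. Applying (\ref{one}) to $\xi_{\delta,c}$, we get
\[
\langle F,\psi_{\delta,c}\rangle\le C_0:=n\big(1+3\|\nabla\chi_1\|_\infty\big).
\]
Now average over $c\in[0,2\pi]$. By periodicity the dependence on $y$ disappears, and
\[
\langle F,\chi_1H_\delta(\psi)\rangle\le C_0,\qquad H_\delta(r)=\frac1{2\pi}\int_0^{2\pi}H\big(r-A\delta\,\ell(c)\big)\,dc .
\]
The functions $H$ and $H'$ are bounded and uniformly continuous, and $\ell$ is finite a.e. By dominated convergence, $H_\delta\to H$ in $C^1(\R)$ as $\delta\to0$. Thus $\chi_1H_\delta(\psi)\to\psi$ in $C^1$, and $\langle F,\psi\rangle\le C_0$. Since $C_0$ does not depend on $\psi$, the distribution $F$ is a bounded measure on $B_1$.
\end{pf}

\section{The counterexamples concerning the threshold}

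\begin{pf}{Proof of Theorem \ref{counter}\,(i)}
Take the threshold $G_0$ of Section 5 corresponding to $\xi=0$, and the initial datum $z_*$. A solution for $e^{-t}G_0$ would satisfy $u(t)\in\K_{G_0(u(t))}$. By Lemma \ref{pin}, $u(t)=x_1$ on $B_2$ for small $t>0$. There the constraint reads $1\le e^{-t}$, which is false.
\end{pf}

\begin{pf}{Proof of Theorem \ref{counter}\,(ii) and (iii)}
Let $\Omega$ be the disc of centre $(1,0)$ and radius $1$. In each case we choose an arc $\Gamma=\gamma([0,1])$ from $(0,0)$ to $(1,0)$, lying in $\Omega$ except for its first point. We also choose $\phi\in X$ with $\phi(\gamma(s))=s$.

For (iii), $\Gamma$ is the segment and $\phi=\operatorname{dist}(\cdot,\R^2\setminus\Omega)$.

For (ii) we use Whitney's idea of a function that is not constant on an arc of critical points \cite{W35}. Let $\gamma$ be the standard parametrization of the von Koch curve. It satisfies $|s-s'|\le C|\gamma(s)-\gamma(s')|^\alpha$, with $\alpha=\log4/\log3>1$. The curve lies in the triangle with vertices $(0,0)$, $(1,0)$ and $(\frac12,\frac{\sqrt3}6)$, on which $\operatorname{dist}(x,\partial\Omega)\ge c|x|$. So the function $\phi$ equal to $s$ at $\gamma(s)$ and to $0$ outside $\Omega$ satisfies
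\[
|\phi(x)-\phi(x')|\le C|x-x'|^\alpha\qquad\text{on the closed set }\Gamma\cup(\R^2\setminus\Omega).
\]
By Whitney's extension theorem \cite{W34}, a function with this property has a $C^1$ extension to $\R^2$ whose gradient vanishes on that closed set. We denote the extension by $\phi$.

In both cases put
\[
d=\operatorname{dist}(\cdot,\Gamma),\qquad B=3\|\nabla\phi\|_\infty,\qquad E(x,u)=\big(u-\phi(x)-Bd(x)\big)^+,
\]
and define
\[
G=\big(2|\nabla\phi|-E\big)^+\ \text{ in case (ii)},\qquad G=\max\{2-E/d,\tfrac12\}\ \text{ a.e. in case (iii)}.
\]
In both cases $G\le2|\nabla\phi|$, with equality where $E=0$.

Let $w\in\K_{G(w)}$. If $w(\gamma(s))>s$, then a.e. near $\gamma(s)$ we have $G(w)=0$ in case (ii) and $G(w)=\frac12$ in case (iii). So the continuous function $w(\gamma(s))-s$ is locally decreasing wherever it is positive. It vanishes at $s=0$, and hence it is never positive. Thus $w\le\phi$ on $\Gamma$. As $w-\phi$ is $B$-Lipschitz, it follows that
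\[
w\le\phi+Bd,\qquad G(w)=2|\nabla\phi|,\qquad 2\phi\in\K_{G(w)} .
\]

Take $u_0=0$. Choose $0\le f\in C_c^\infty(\Omega)$ supported near $(1,0)$, where $\phi-Bd\ge\frac12$, and such that $T\int_\Omega f>4\|\phi\|_2^2$. For a parametrized solution, the test function $v=2\phi$ would give
\[
-2\|\phi\|_2^2\le\int_0^T\theta'(s)\,\big(f,U(s)-2\phi\big)\,ds\le-\frac T2\int_\Omega f ,
\]
a contradiction.
\end{pf}

\begin{rem}\rm
In case (ii), let $\varphi=|\nabla\phi|$. Every element of $\K_{(\varphi-1/n)^+}$ vanishes on $\Gamma$, whereas $\phi\in\K_\varphi$ does not. So uniform convergence of continuous nonnegative thresholds does not imply Mosco convergence of the convex sets. The statement to that effect quoted in \cite[Section 2.2]{RS19} needs an additional hypothesis.
\end{rem}

\begin{pf}{Proof of Theorem \ref{counter}\,(iv)}
We choose $G$ so that the solutions of $u'=G(x,u)$ form a version of Katok's singular foliation, as described by Milnor \cite{Mi}.

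\medskip\noindent{\em Step 1. The data.}
For $p\in[\frac14,\frac34]$, let $\nu_p$ be the probability on $[0,1]$ under which the binary digits are independent and equal to $0$ with probability $p$. Let $\Theta_p(\beta)=\nu_p([0,\beta])$, extended by $\Theta_p(\beta+1)=\Theta_p(\beta)+1$ to a homeomorphism of $\R$.

A dyadic interval $I$ of generation $n$ has $\nu_p(I)\le(3/4)^n$ and $|\partial_p\nu_p(I)|\le4n\,\nu_p(I)$. Up to a countable set, any interval $J\subset[0,1]$ is a disjoint union of dyadic intervals, at most two from each generation. Hence $\nu_p(J)$ is $C^1$ in $p$, and
\[
|\partial_p\nu_p(J)|\le\inf_{n_0\ge0}\Big(4n_0\,\nu_p(J)+8\sum_{n>n_0}n(3/4)^n\Big)\le C\,\nu_p(J)\log\frac2{\nu_p(J)} .
\]
It follows that $V(p,y)=(\partial_p\Theta_p)(\Theta_p^{-1}(y))$ is continuous, and that it is periodic and log-Lipschitz in $y$, uniformly in $p$. Choose $\kappa\in(0,\frac14]$ with $\kappa|V|\le\frac12$, and set
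\[
p(x)=\tfrac12+\kappa x,\qquad G(x,u)=1+\kappa V(p(x),u-x).
\]
The functions $x\mapsto x+\Theta_{p(x)}(\beta)$, $\beta\in\R$, solve $u'=G(x,u)$. By Osgood's uniqueness theorem there are no other solutions on any subinterval.

Take $T=1$, $u_0=0$, and $f\in C_c^\infty(0,1)$ such that
\[
0\le f(x)\le x/2,\qquad f'\ge-\tfrac12,\qquad\max f'>\tfrac32 .
\]
Suppose that $u$ is a solution with $\partial_tu\in L^1(Q)$. It is a strong solution by Lemma \ref{equiv}.

\medskip\noindent{\em Step 2. For a.e. $t$, $\partial_tu(\cdot,t)=0$ a.e. on each interval where $\partial_xu=G(x,u)$.}
It suffices to consider one interval $J$ with rational endpoints. Let $Z$ be the closed set of times at which $\partial_xu=G(x,u)$ on $J$. On $J\times Z$ we have $u(x,t)=x+\Theta_{p(x)}(\beta(t))$, with $\beta$ continuous.

Let $D_p$ be the set of real numbers whose fractional part has frequency $p$ of binary zeros. By the law of large numbers, $\R\setminus\Theta_p(D_p)$ is Lebesgue null. For a.e. $x$ the function $u(x,\cdot)$ is absolutely continuous, so its derivative vanishes a.e. on the preimage of any null set. Thus $\partial_tu=0$ at almost every $(x,t)\in J\times Z$ with $\beta(t)\notin D_{p(x)}$. The remaining points form a Borel set. Since the $D_p$ are disjoint, this set contains at most one $x$ for each $t$, and so it is null.

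\medskip\noindent{\em Step 3. The contradiction.}
Fix a time at which Step 2 and (\ref{S}) hold, and let $P(x)=\int_0^x(\partial_tu-f)$. By (\ref{S}), $\partial_xu$ maximizes $\int_0^1P\xi$ among the functions $\xi$ with $|\xi|\le G(u)$ and $\int_0^1\xi=0$. Let $c$ be a median of $P$ for the measure $G(u)\,dx$, and let $q=P-c$. By the definition of a median, some competitor $\xi$ equals $G(u)\operatorname{sgn}q$ on $\{q\ne0\}$. Consequently
\[
q'=\partial_tu-f,\qquad\partial_xu=G(u)\operatorname{sgn}q\quad\text{a.e. on }\{q\ne0\}.
\]

By Step 2, $q'=-f\le0$ on $\{q>0\}$. So no component of this set can have its left endpoint inside $\Omega$. Hence $\Omega\cap\{q>0\}=(0,b)$ for some $b\in[0,1]$.

Put $w=u-tf$. On $(0,b)$ we have $u\ge x/2$, and so $w\ge0$. On $\{q<0\}$ we have $\partial_xw=-G(u)-tf'\le0$. The product $qw$ vanishes at $b$ and at $1$. Therefore, for a.e. $t$,
\[
\frac12\frac d{dt}\|w\|_2^2=\int_0^1q'w=-\int_0^bfw-\int_b^1q\,\partial_xw\le0 .
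\]
Since $w$ vanishes at $t=0$, we conclude that $u=tf$. At $t=1$ this contradicts the constraint, because $\max f'>\frac32\ge G$.
\end{pf}

\end{document}
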